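# The radii of the Gosset circles are the quantum masses of E₈ Toda field theory to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostant's operator $A$, whose eigenvalues are the squared radii of the Gosset circles, is the classical mass matrix of affine Toda field theory. It has been expected since 1990 that, for a simply laced Lie algebra, quantization multiplies all the masses by one common factor. The evidence is a one-loop computation and the consistency of the S-matrix bootstrap. We prove the statement to all orders in the coupling. For E₈ it follows that the eight quantum masses are in Zamolodchikov's ratios at every order. The five heaviest particles, which lie in the continuum, are stable at every order. The proof continues the light-front wavefunction of a particle to complex momenta and examines the first pole that it meets.

**Key Words:** E₈, Gosset circles, Coxeter element, affine Toda field theory, mass renormalization, light-front quantization.

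**Mathematics Subject Classification (2020):** 81R12, 81T15, 17B22, 17B80.

## 0. Introduction

**0.1.** Let $\mathfrak g$ be a simply laced complex simple Lie algebra of rank $\ell\ge2$ with Coxeter number $h$. Take simple roots $\alpha_1,\dots,\alpha_\ell$, of squared length 2, in a Euclidean space $E$. Let $\alpha_0$ be the lowest root, and define positive integers $n_i$ by $n_0=1$ and $\sum n_i\alpha_i=0$. Put
$$A=\sum_{i=0}^\ell n_i\,\alpha_i\otimes\alpha_i .\tag{0.1}$$

A Coxeter element has $\ell$ orbits on the roots, and each orbit projects into a circle in the Coxeter plane. For E₈ these are the Gosset circles. Kostant [K-10] shows that the radii $m_1,\dots,m_\ell$, suitably scaled, are the square roots of the eigenvalues of $A$. The orbits also provide an orthonormal eigenbasis $z_1,\dots,z_\ell$ of $E_{\mathbb C}$. See also [Fr], [FLO].

The operator $A$ is the Hessian at 0 of the affine Toda potential
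$$V_g(\phi)=g^{-2}\sum_{i=0}^\ell n_i\,(e^{g\alpha_i\cdot\phi}-1).$$
Thus the $m_a$ are the masses of a classical field theory. This paper is about the masses of the quantum theory.

**0.2.** We quantize on a light front. A state of momentum 1 is a sequence $f=(f_n)_{n\ge1}$. Here $f_n$ is a symmetric $E_{\mathbb C}^{\otimes n}$-valued function on the simplex $k_j>0$, $\sum k_j=1$. Put
$$d\mu_K(k)=\delta\Big(K-\sum k_j\Big)\prod \frac{dk_j}{k_j},\qquad \|f\|^2=\sum_n\frac1{n!}\int|f_n|^2d\mu_1 .$$
For $S\subset\{1,\dots,n\}$ let $k_S$ be the corresponding subfamily of momenta and $K_S$ its sum. The squared mass operator is the normal ordered integral of $V_g$:
$$(Hf)(k)=\sum_{S\ne\emptyset}\ \sum_{j\ge1}\frac1{j!}\int V_g^{(|S|+j)}(0)\,f(l_1,\dots,l_j,k_{S^c})\,d\mu_{K_S}(l).\tag{0.2}$$
The derivative of $V_g$ is read as a map $E^{\otimes j}\to E^{\otimes|S|}$.

We treat $H$ as a formal power series in $g$. Its constant term acts on one-particle states as $A$. Its resolvent reproduces the usual Feynman expansion of the two-point function (Proposition 2.5).

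Call a state *regular* if it has finitely many nonzero components, each continuous and $O(\min_j k_j)$. Regular states have finite norm. Our main result is the following.

**Theorem 0.1.** *There is a real formal series $\chi(g)=1+O(g^2)$ with the following property. For each $a=1,\dots,\ell$ there is a formal series $\Psi_a=z_a+g\Psi_a^{(1)}+\cdots$ of regular states such that*
$$H\Psi_a=\chi(g)\,m_a^2\,\Psi_a .$$

The higher conserved charges are rigid in the same way. Let $G$ be the adjacency matrix of the Dynkin diagram.

**Theorem 0.2.** *Let $s\geq1$, and let $v$ be a real vector with $Gv=2\cos(\pi s/h)\,v$. There is a local charge $I_{s,v}$ of spin $s$, commuting with $H$, such that $I_{s,v}\Psi_a=v_a\,m_a^{-s}\,\Psi_a$ for all $a$.*

**0.3.** The E₈ mass ratios were predicted by Zamolodchikov [Za] for the critical Ising model in a magnetic field, and the lightest masses were observed in [Co]. Affine Toda theory is the Lagrangian field theory in which the same ratios are expected.

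Exact S-matrices for it were proposed in [AFZ], [BCDS] and [CM], on the hypothesis that the classical ratios survive quantization. The hypothesis was verified at one loop in [BCDS] and [CM]. It fails when $\mathfrak g$ is not simply laced [DGZ]. Exact eigenvalues of the charges were obtained in [Ni], starting from the proposed scattering theory. More recent work on the Feynman expansion treats tree graphs [GM], [DP] and one-loop graphs [FP]. I know of no earlier proof at all orders.

The heuristic reason for the rigidity is Zamolodchikov's: the higher charges must be conserved at each on-shell three-particle vertex. Two things obstruct a proof. Such vertices occur only at complex momenta, where Feynman graphs have anomalous thresholds. Moreover, a particle heavier than twice the lightest one meets vanishing energy denominators, so even the existence of $\Psi_a$ is in question.

**0.4.** We use the commuting quantum charges of Feigin and Frenkel [FF] to deal with both problems. At each configuration we divide by whichever charge has a nonzero denominator, a device familiar from normal forms of integrable systems [It]. This constructs $\Psi_a$ and continues it to complex sectors (§2).

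In §3 we enlarge the sector until it meets the first poles. A logarithmic estimate near those poles proves the bootstrap equation for a restricted class of vertices. They resemble the minimal pairs that occur in work on Dorey's rule [Oh]. In §4 we show that these vertices already determine all the mass ratios.

The theorems concern formal power series. We do not prove convergence, we do not compute $\chi$, and we make no claim about the Ising model itself.

## 1. The Coxeter plane and the conserved charges

**1.1.** Put $\theta=\pi/h$ and $\omega=e^{i\theta}$. Write $a\sim b$ for adjacent nodes, and choose parities $\epsilon_a\in\{0,1\}$ that differ on adjacent nodes. Let $Z$ be the projection to the Coxeter plane, identified with $\mathbb C$.

We recall the standard description of the roots ([St], [K-59], [Do]). They can be listed without repetition as $\nu_{a,p}$, where $p\in\mathbb Z/2h$ and $p\equiv\epsilon_a$ mod 2, so that the following hold.

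- **(R1)** The $\nu_{a,p}$ with $a$ fixed form the $a$-th orbit, and $Z(\nu_{a,p})=m_a\omega^p$. One has $-\nu_{a,p}=\nu_{\bar a,p+h}$ for a node $\bar a$, and $\bar z_a$ is proportional to $z_{\bar a}$.
- **(R2)** $\nu_{a,p+1}+\nu_{a,p-1}=\sum_{b\sim a}\nu_{b,p}$.
- **(R3)** The roots with second index $p,\dots,p+h-1$ form a positive system. Its simple roots are the $\nu_{b,p}$ and the $-\nu_{a,p-1}$, placed at the nodes $b$ and $a$.

By (R2), $Gm=2\cos\theta\,m$. A *charge* is a pair $(s,v)$ as in Theorem 0.2, or the pair $(-1,m)$. For a charge put
$$v(\nu_{a,p})=v_a\,\omega^{sp}.$$
This function satisfies the recursion (R2), so it is linear in the root. The functions obtained in this way span $E_{\mathbb C}^*$.

We assign to a quantum of type $a$ and momentum $k$ the classical value $v_a(k/m_a)^s$. This value is $k$ for the charge $(1,m)$, and $m_a^2/k$ for the charge $(-1,m)$. It is $v(\nu)$ when $k=Z(\nu)$ with $\nu$ in the $a$-th orbit.

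**1.2.** We use two published results.

**(F1)** (Dorey's rule [Do], proved in [FLO].) If three roots from the orbits $a,b,c$ have sum zero, then $\sum_i n_i\,(\alpha_i\cdot z_a)(\alpha_i\cdot z_b)(\alpha_i\cdot z_c)\neq0$.

A *density of spin $s$* is a polynomial in $\partial\phi,\partial^2\phi,\dots$ with $s+1$ derivatives in each term, taken modulo total derivatives.

**(F2)** ([FF], §§3.2 and 4.7.) Every classical conserved density $P^0$ of the affine Toda equation has a deformation $P=P^0+g^2P^1+\cdots$ of the same spin such that $\int g^{-2}P(g\phi)$ commutes with each $\int e^{g\alpha_i\cdot\phi}$. These integrals also commute with one another. The brackets are those of the free boson vertex algebra, with contraction $-\log(x-y)$.

The conditions in (F2) have real coefficients, so $P$ may be taken real when $P^0$ is real.

For each charge $(s,v)$ with $s\ge1$ there is a real $P^0$ whose quadratic part gives the classical values of §1.1. This is read off from the Drinfeld–Sokolov construction [DS], as follows.

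Let $x$ be Kostant's cyclic element and $\mathfrak h'$ its centralizer, with root vectors $e_\nu$. Up to a fixed phase $Z(\nu)=\nu(x)$, and $z_a$ is proportional to the sum of the $e_\nu$ over the $a$-th orbit [K-10]. The densities are the coefficients of $\lambda^{-s}$ in the $\mathfrak h'$-valued normal form of $\partial+\lambda x+u$, where $u=\partial\phi=\sum u_\nu e_\nu$. To second order in $u$, the pairing of this normal form with $y\in\mathfrak h'$ is a constant times
$$\sum_\nu\nu(y)\,u_{-\nu}(\partial+\lambda\nu(x))^{-1}u_\nu .$$
The coefficient of $\lambda^{-s}$ therefore gives the value $\nu(y)(k/Z(\nu))^s$, up to a constant. Choose $y$ with $\nu(y)=v(\nu)$, normalize the constant, and take the real part of the density.

**1.3.** A *sector* is a convex cone in $\mathbb C\setminus\{0\}$ of opening less than $\pi$. A *decomposition of a root $\nu$ in a sector $\Gamma$* is an expression of $\nu$ as a sum of at least two roots whose projections lie in $\Gamma$.

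**Lemma 1.1.** *Let $\nu$ be a root, let $a_1,\dots,a_n$ be nodes, and let $k_1,\dots,k_n$ lie in a sector. Suppose that $\sum_j v_{a_j}(k_j/m_{a_j})^s=v(\nu)$ for every charge. Then $k_j=Z(\nu_j)$ for roots $\nu_j$ in the orbits $a_j$, and $\sum\nu_j=\nu$.*

**Proof.** Put $\zeta_j=(-1)^{\epsilon_{a_j}}(k_j/m_{a_j})^h$. For $r\ge0$ use the charge $s=1+rh$, $v_a=(-1)^{r\epsilon_a}m_a$. It gives $\sum_jk_j\zeta_j^r=Z(\nu)$.

Distinct geometric sequences are linearly independent. So for each $\zeta\neq1$, the $k_j$ with $\zeta_j=\zeta$ have sum zero. In a sector this means that there are no such $j$. Hence every $\zeta_j=1$, which by (R1) says that $k_j=Z(\nu_j)$.

The hypothesis now reads $v(\sum\nu_j-\nu)=0$ for every charge. QED

**1.4.** Call a relation $\nu=\nu'+\nu''$ among roots *accessible* if it is a decomposition in a closed sector $\Gamma$ with the following property. Every decomposition of $\nu$ in $\Gamma$ has exactly two terms, one projecting to the lower edge of $\Gamma$ and the other to the interior. We write the term on the edge first.

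Fix a node $a$ and an index $p\not\equiv\epsilon_a$. For a set $J$ of neighbours of $a$ put
$$\nu_J=-\nu_{a,p-1}+\sum_{b\in J}\nu_{b,p}.$$
By (R3) this is a root. By (R2) it equals $\nu_{a,p+1}$ when $J$ contains all the neighbours.

**Lemma 1.2.** *Let $b\in J$. The relation $\nu_J=\nu_{b,p}+\nu_{J\setminus b}$ is accessible if $|J|\le2$. It is also accessible if $|J|=3$ and $J\setminus b$ contains an element of largest mass in $J$.*

**Proof.** In the positive system (R3), a decomposition of $\nu_J$ consists of one root $\nu_{J'}$ with $J'\subsetneq J$, together with the simple roots $\nu_{c,p}$ for $c\in J\setminus J'$. We have
$$\omega^{-p}Z(\nu_{J'})=m_a\omega^{h-1}+\sum_{c\in J'}m_c .$$
The argument of this number is positive, and it decreases strictly as the total mass of $J'$ increases.

Let $\Gamma$ run from the ray of $\omega^p$ to just beyond $Z(\nu_{J\setminus b})$. Under either hypothesis, every $J'\subset J$ with $|J'|\le|J|-2$ has smaller total mass than $J\setminus b$. So $Z(\nu_{J'})\notin\Gamma$ for such $J'$, and only two-term decompositions remain. QED

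## 2. Wavefunctions on sectors

**2.1.** Let $\Gamma$ be a sector and $Z\in\Gamma$. A *wavefunction on $\Gamma$ of momentum $Z$* is a finite sequence of symmetric tensor-valued functions on the convex sets $\{k\in\Gamma^n:\sum k_j=Z\}$. Expanding in the basis $z_a$, we speak of its components of type $(a_1,\dots,a_n)$. Put $\kappa=\min|k_j|$.

For complex $K$, integration against $d\mu_K(l)$ means that $l=Kt$, with $t$ in the real simplex, and $d\mu_K(l)=K^{-1}d\mu_1(t)$.

A differential polynomial of degree $r$ in $\phi$ has a symbol $W$, obtained by replacing $\partial$ with $ik$. It is a symmetric tensor-valued polynomial in $r$ momenta. The normal ordered integral of the differential polynomial, with measure $dx/2\pi$, is the operator
$$(T_Wf)(k)=\sum_{\substack{|S|+j=r\\ |S|,\,j\ge1}}\frac1{j!}\int W(k_S,-l)\,f(l,k_{S^c})\,d\mu_{K_S}(l).\tag{2.1}$$
Since $\Gamma$ is convex, the configuration $(l,k_{S^c})$ stays in $\Gamma$.

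Let $I_{s,v}$ be the operator obtained from the density $g^{-2}P(g\phi)$ of (F2). For $(1,m)$ it is the total momentum. Let $\mathcal O$ be the family consisting of the $I_{s,v}$ and of $H$, which we attach to the charge $(-1,m)$.

Each $O\in\mathcal O$ is a series $\sum g^rO^{(r)}$, and each $O^{(r)}$ is a finite sum of operators (2.1). The term $O^{(0)}$ multiplies the component of type $(a_1,\dots,a_n)$ by $\sum_jv_{a_j}(k_j/m_{a_j})^s$. Rescaling all momenta by $t$ multiplies $O$ by $t^s$.

**Lemma 2.1.** *Let $\Gamma$ be closed. Then $T_W$ takes wavefunctions that are $O(\kappa)$ to bounded ones. If $W$ is divisible by each of its variables, as it is for $I_{s,v}$, then $T_W$ preserves both of these classes. The integrals converge absolutely, and the same constants serve for all subsectors of $\Gamma$.*

**Proof.** The momenta are bounded, because $\sum|k_j|\le C|Z|$ in a closed sector. If $|f|\le\kappa$, then $|f(K_St,k_{S^c})|\le|K_S|\min t_j$. The factor $|K_S|$ cancels the one in $d\mu_{K_S}$. Moreover
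$$\int\min_jt_j\,d\mu_1(t)<\infty,\tag{2.2}$$
since the minimum is at most the geometric mean. This proves the first statement.

For the second, the factors $l_j$ in $W$ cancel the denominators of the measure. The factors $k_j$ with $j\in S$ supply the vanishing in those variables. QED

The convergence is locally uniform in $k$, so $T_W$ preserves holomorphy on these classes.

**Lemma 2.2.** *Let $f$ be holomorphic on an open sector and $O(\kappa)$ on its closed subsectors. Then $OO'f=O'Of$ for distinct $O,O'\in\mathcal O$.*

**Proof.** Both sides are defined by Lemma 2.1, and both are holomorphic. After a rotation it suffices to compare them at positive momenta. There we verify Wick's theorem.

Let $W$ be divisible by each variable and let $W'$ be arbitrary. The products $T_WT_{W'}f$ and $T_{W'}T_Wf$ converge absolutely. Sort their terms by the number $r$ of lines that one vertex creates and the other absorbs. The terms with $r=0$ cancel in the commutator.

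For $r\ge1$, let $u$ and $u'$ be the remaining momenta at $W$ and at $W'$, counting absorbed ones as negative. Put $Q=\sum u$ and
$$C_r(u,u')=\frac1{r!}\int W(u,-l)\cdot W'(l,u')\,d\mu_Q(l_1,\dots,l_r).$$
This is a polynomial, divisible by $Q^{r-1}$. The first product contributes $C_r$ where $Q>0$, and the second contributes $-C_r$ where $Q<0$. So the symbol of the commutator is the sum of the $C_r$ over all splittings with $u$ and $u'$ nonempty.

By Dirichlet's integral, $C_r$ is the $r$-fold contraction term of the vertex algebra bracket. That bracket also includes the splittings with $u$ or $u'$ empty, for which $Q=0$. These vanish when $r\ge2$. When $r=1$ they come from a term linear in $\phi$. The densities have no such term modulo total derivatives, and $V_g$ has none because $\sum n_i\alpha_i=0$. The lemma now follows from (F2). QED

**2.2.** Fix a root $\nu$ in the orbit $a$, and take $Z=Z(\nu)$. On the component of type $(a_1,\dots,a_n)$ put
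$$\Delta_O(k)=\sum_jv_{a_j}(k_j/m_{a_j})^s-v(\nu).$$
By Lemma 1.1, the common zeros of the $\Delta_O$ are the one-particle component $z_a$ and the configurations given by decompositions of $\nu$.

**Lemma 2.3.** *Let $X$ be a relatively closed set of configurations of a fixed type in a closed sector. Suppose that the $\Delta_O$ have no common zero on $X$. Then some finite subfamily satisfies $\sum|\Delta_O|\ge c/\kappa$ on $X$, with $c>0$.*

**Proof.** The numbers $m_{a_j}^2/k_j$ lie in a closed sector. Hence $|\Delta_H|\ge c/\kappa$ when $\kappa$ is less than some $\kappa_0$. The part of $X$ where $\kappa\ge\kappa_0$ is compact. QED

**Proposition 2.4.** *Let $\Gamma$ be an open sector containing $Z$ in which $\nu$ has no decomposition. There are series $\lambda^a_O$ and a series $\Psi_a=z_a+g\Psi_a^{(1)}+\cdots$ of wavefunctions on $\Gamma$ such that*
$$O\Psi_a=\lambda_O^aZ^s\,\Psi_a\qquad\text{for all }O\in\mathcal O .$$
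*The coefficients of $\Psi_a$ are holomorphic, and are $O(\kappa)$ on closed subsectors. The series $\Psi_a$ is unique if its corrections are required to have no $z_a$-component.*

*The $\lambda_O^a$ do not depend on $\nu$ or $\Gamma$. They are real, and $\lambda_O^{\bar a}=(-1)^{s+1}\lambda_O^a$.*

**Proof.** Suppose that the equations have been solved below order $g^r$. Let $g^rR_O$ be the leading error of the truncated solution. By Lemma 2.1, $R_O$ is holomorphic and bounded on closed subsectors. Apply $O'-\lambda^a_{O'}Z^{s'}$ to the equation for $O$, and exchange the roles of $O$ and $O'$. Lemma 2.2 gives
$$\Delta_{O'}R_O=\Delta_OR_{O'} .$$

The $z_a$-component of $R_O$ determines the next coefficient of $\lambda^a_O$. On every other component the $\Delta_O$ have no common zero. The quotients $-R_O/\Delta_O$ agree wherever two of them are defined, so they patch to a holomorphic function $\Psi_a^{(r)}$. It solves all the equations at order $g^r$, and it is $O(\kappa)$ by Lemma 2.3. Each step was forced.

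Restrict to the ray through $Z$ and rescale to momentum 1. This gives a series of regular states. The same recursion shows that such a solution is unique, since the roots projecting to one ray are linearly independent by (R3). Hence the eigenvalues do not depend on $\nu$ or $\Gamma$.

The densities are real, so each $O$ is symmetric on regular states. The pairings converge absolutely by Lemma 2.1 and (2.2). Hence $\lambda^a_O$ is real.

Finally, the symbols of $O$ are $i^{s+1}$ times real polynomials. So complex conjugation takes $O$ to $(-1)^{s+1}O$, and by uniqueness it takes $\Psi_a$ to a multiple of $\Psi_{\bar a}$. QED

A narrow sector about $Z$ always satisfies the hypothesis. So the eigenvectors in Theorem 0.1 exist, and it remains to find their eigenvalues.

**2.3.** We pause to identify $H$ with covariant perturbation theory. Consider the Euclidean action $\int(\frac12|\nabla\phi|^2+V_\beta(\phi))\,d^2x$, where $\beta^2=4\pi g^2$.

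A *tadpole* of a two-point graph is a nonempty set of internal edges that meets the rest of the graph in a single vertex. For exponential vertices, tadpoles only multiply each exponential by a constant. Omitting them is therefore a choice of the $\ell+1$ bare coefficients. Any other choice differs from it by a translation of $\phi$ and a change of the unit of mass; see [DV], [Bu].

**Proposition 2.5.** *Let $\mathcal G(p^2)$ be the sum of the connected two-point Feynman graphs without tadpoles. Let $\Pi$ be the projection onto one-particle states. For $p^2>0$ one has $\mathcal G(p^2)=\Pi(H+p^2)^{-1}\Pi$ as formal series.*

**Proof.** The change of variables below is essentially that of [Sc]. Fix a graph with $L$ loops and fix the types of its lines. Regard the two external lines as edges ending at a source and a sink. Apart from the coupling tensors, the value of the graph is
$$(4\pi)^{-L}\int_{r_e>0}U(r)^{-1}\exp\Big(-p^2T(r)-\sum m_e^2r_e\Big)\prod dr_e .$$
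Here $U$ is the Kirchhoff polynomial, and $T$ is the resistance from source to sink when edge $e$ has resistance $r_e$.

Send a unit current through the graph. Let $k_e$ be the current in $e$ and $\tau_e=r_ek_e$ the potential drop. Without tadpoles every edge lies on a simple path from source to sink, so $k_e\neq0$ for almost all $r$. Orient each edge along its current. Conversely, positive currents and drops obeying Kirchhoff's two laws determine $r_e=\tau_e/k_e$.

We have $k_e\,dr_e=d\tau_e-r_e\,dk_e$. By the matrix-tree theorem, the Jacobian with respect to loop currents and vertex potentials is $U/\prod k_e$. The integral becomes a sum over orientations of
$$\int\exp\Big(-p^2T-\sum m_e^2\tau_e/k_e\Big)\,\frac{dk\,d\tau}{\prod k_e}.$$

Order the vertices by potential and integrate over the gaps between them. The result is the sum of those terms in the Neumann series of $(H+p^2)^{-1}$ that have this graph. These terms converge absolutely by Lemma 2.1. A graph with a tadpole carries no such positive current, so it does not occur in the Neumann series. Finally, the vertices contribute $\beta^{2L}=(4\pi)^Lg^{2L}$. QED

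In particular, suppose that $m_a<2\min_bm_b$. Then the self-energy is analytic at $p^2=-m_a^2$ order by order, and $\lambda^a_H$ is the square of the usual pole mass.

## 3. The bootstrap equation at the first pole

**3.1.** From now on we allow two modifications of $\mathcal O$. We may multiply $H$ by a real series $1+O(g)$. We may also add to each $I_{s,v}$ real $O(g)$ multiples of other operators $I_{s,v'}$. Lemmas 2.1–2.3 and Proposition 2.4 remain valid, with the same eigenvectors.

Let $N\ge1$. We will argue by induction from the hypothesis
$$\lambda_O^b\equiv v_b\,m_b^{-s}\pmod{g^N}\qquad\text{for all nodes }b\text{ and all }O\in\mathcal O.\tag{3.1}$$

**Theorem 3.1.** *Assume (3.1). Let $\nu=\nu'+\nu''$ be accessible, with orbits $a,a',a''$ and projections $Z,Z',Z''$. Then there is a number $\xi\in\mathbb C$ such that, for every $O\in\mathcal O$,*
$$\lambda_O^{a'}(Z'+g^N\xi)^s+\lambda_O^{a''}(Z''-g^N\xi)^s\equiv\lambda_O^aZ^s\pmod{g^{N+1}}.\tag{3.2}$$

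The proof occupies the rest of this section.

**3.2.** Let $\Gamma$ be the closed sector in the definition of accessibility. List the decompositions of $\nu$ in $\Gamma$ as $\nu'_d+\nu''_d$, with orbits $a'_d,a''_d$ and projections $Z'_d,Z''_d$.

Enlarge $\Gamma$ to an open sector $\Gamma^+$ that contains no further projections of roots. Neither $\nu'_d$ nor $\nu''_d$ has a decomposition in $\Gamma^+$, since that would give a decomposition of $\nu$ with at least three terms. So Proposition 2.4 provides eigenvectors $\Psi'_d$ and $\Psi''_d$ on $\Gamma^+$. By rescaling, they are defined on all configurations in $\Gamma$ whose total momentum is near $Z'_d$ and $Z''_d$ respectively. There they are $O(\kappa)$, uniformly up to the edges of $\Gamma$.

The root $\nu$ has no decomposition in the part of $\Gamma^+$ above the lower edge of $\Gamma$. So $\Psi=\Psi_a$ is defined there. Let $\Gamma_\delta$ be obtained from $\Gamma$ by turning the lower edge inward through a small angle $\delta$. Call a function *tame* if its supremum over $\Gamma_\delta$, or over configurations in $\Gamma_\delta$, is bounded by a constant times a power of $\log(1/\delta)$.

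Choose small open discs $D_d$ centred at $Z'_d$, so that no disc $Z-D_d$ meets any $D_{d'}$. For a function $\psi$ on $D_d$, extended by zero, define the product state
$$[\psi]_d(k)=\sum_{\emptyset\ne S\ne\{1,\dots,n\}}\psi(K_S)\;\Psi'_d(k_S)\otimes\Psi''_d(k_{S^c}).$$
We call $S$ and $S^c$ the two *clusters*. If $\psi$ is Borel and bounded on $\Gamma_\delta$, then each coefficient of $[\psi]_d$ is $O(\kappa)$ there. Put
$$\Delta_{O,d}(K)=\lambda_O^{a'_d}K^s+\lambda_O^{a''_d}(Z-K)^s-\lambda_O^aZ^s .$$

**Lemma 3.2.** *One has*
$$(O-\lambda^a_OZ^s)[\psi]_d=[\Delta_{O,d}\,\psi]_d+C_{O,d}\,\psi ,$$
*where $C_{O,d}$ is a series with no constant term. If $(K-Z'_d)\psi(K)$ is tame, then every coefficient of $C_{O,d}\,\psi$ is tame.*

**Proof.** Consider first the terms of (2.1) in which all absorbed lines come from one cluster. They preserve the total momentum of each cluster. The eigenvalue equations for $\Psi'_d$ and $\Psi''_d$ turn them into $[\Delta_{O,d}\,\psi]_d$.

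Let $C_{O,d}\,\psi$ be the sum of the other terms. Each of them absorbs at least two lines, so it is of order at least $g$.

In such a term write the absorbed momenta as $K_St$. Split $t$ into the parts $t'$ and $t''$ that come from the two clusters, and put $\tau=\sum t'$. Then
$$d\mu_1(t)=d\tau\,d\mu_\tau(t')\,d\mu_{1-\tau}(t'').$$
The first cluster has momentum $K_0+\tau K_S$, where $K_0$ is the momentum of its unabsorbed lines.

The coefficients of $\Psi'_d$ and $\Psi''_d$ are bounded by constants times $|K_S|\min t'$ and $|K_S|\min t''$. The integral $\int\min t'\,d\mu_\tau(t')$ is finite by (2.2) and independent of $\tau$. The same holds for $t''$. So the term is bounded by a constant times
$$|K_S|\int_0^1|\psi(K_0+\tau K_S)|\,d\tau .$$

This is the integral of $|\psi|$ along a segment of bounded length. If the configuration lies in $\Gamma_\delta$, so does the segment, and its distance from $Z'_d$ is at least $c\delta$. Along such a segment $\int|dK|/|K-Z'_d|=O(\log(1/\delta))$. QED

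**3.3. Proof of Theorem 3.1.** The *$d$-th critical region* consists of the two-particle configurations $(K,Z-K)$ of type $(a'_d,a''_d)$ with $K\in D_d$, together with their transposes. These regions are disjoint for different $d$. The constant term of $[\psi]_d$ equals $\psi(K)$ on the $d$-th region and vanishes elsewhere. We can therefore write, uniquely and order by order,
$$\Psi=\sum_d[\psi_d]_d+\rho ,$$
where $\rho$ vanishes on all the critical regions. Note that $\psi_d^{(0)}=0$. By Lemma 3.2 the eigenvalue equation becomes
$$(O-\lambda_O^aZ^s)\rho+\sum_d[\Delta_{O,d}\,\psi_d]_d+\sum_dC_{O,d}\,\psi_d=0.\tag{3.3}$$

By (3.1),
$$\Delta_{O,d}=\Delta^0_{O,d}+g^N\Delta^N_{O,d}+\cdots,\qquad \Delta^0_{O,d}(Z'_d)=0 .$$
For $O=H$ this zero is simple. Indeed the derivative there is
$$(m_{a''_d}/Z''_d)^2-(m_{a'_d}/Z'_d)^2,$$
and $Z'_d$ and $Z''_d$ are not collinear. We take $D_d$ small enough that $\Delta^0_{H,d}$ has no other zero in its closure.

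*Claim: for $r\le N$, the functions $(K-Z'_d)\psi_d^{(r)}$ and $\rho^{(r)}/\kappa$ are tame.*

This is clear for $r=0$. Suppose that it holds below some order $r\le N+1$, and take the coefficient of $g^r$ in (3.3). Three kinds of terms are tame:

- those containing a lower coefficient of $\rho$, by Lemma 2.1;
- those containing $C_{O,d}$, by Lemma 3.2;
- those in which $\Delta^0_{O,d}$ multiplies a lower coefficient of $\psi_d$, because $\Delta^0_{O,d}(Z'_d)=0$.

Since $\psi_d^{(0)}=0$, the term $\Delta^N_{O,d}$ enters only when $r=N+1$.

Let $r\le N$. On the $d$-th critical region we find that $\Delta^0_{O,d}\psi_d^{(r)}$ is tame. Taking $O=H$ proves the first half of the claim.

Off the critical regions we find that $\Delta_O\rho^{(r)}$ is tame for every $O$. The $z_a$-component of $\rho^{(r)}$ is zero by our normalization. By Lemma 1.1, all other common zeros of the $\Delta_O$ in the closed sector $\Gamma$ lie inside the critical regions. So Lemma 2.3 applies to the complement, with constants independent of $\delta$. It proves the second half of the claim.

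Now let $r=N+1$, and let $d$ be the given decomposition, which we drop from the notation. On its critical region we obtain that
$$\Delta_O^0\,\psi^{(N+1)}+\Delta_O^N\,\psi^{(1)}\quad\text{is tame, for every }O.\tag{3.4}$$

The order $g$ equation for $H$ gives $\psi^{(1)}=-C/(Z\Delta^0_H)$, where
$$C=\sum_in_i(\alpha_i\cdot z_a)(\alpha_i\cdot\bar z_{a'})(\alpha_i\cdot\bar z_{a''}).$$
By (F1), $C\ne0$. Hence $(K-Z')\psi^{(1)}$ tends to a constant $c\ne0$ as $K\to Z'$.

Multiply (3.4) by $K-Z'$, and let $K$ approach $Z'$ perpendicularly to the edge of $\Gamma$. We may take $\delta$ comparable to $|K-Z'|$, so the product tends to zero. For $O=H$ this shows that $(K-Z')^2\psi^{(N+1)}$ has a limit, which we call $c\xi$. For general $O$ it then gives
$$\xi\,\frac{d\Delta_O^0}{dK}(Z')+\Delta_O^N(Z')=0 .$$
This is (3.2). QED

## 4. Rigidity

**4.1.** Assume (3.1). Write
$$\lambda_H^a=M_a^2,\qquad\lambda_O^a=q_aM_a^{-s},$$
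where, modulo $g^{N+1}$,
$$M_a\equiv m_a(1+g^N\eta_a),\qquad q_a\equiv v_a+g^Nw_a .$$
The vectors $\eta$ and $w$ are real, and $w$ depends on the charge. For the charges $(\pm1,m)$ we have $q_a=M_a$, so $w_a=m_a\eta_a$.

Put $w(\nu_{a,p})=w_a\omega^{sp}$. The last assertion of Proposition 2.4 gives $w(-\nu)=-w(\nu)$. For a number $\gamma$, which we call a *shift*, put
$$w_\gamma(\nu)=w(\nu)+is\gamma\,v(\nu).$$

**Lemma 4.1.** *Let $\nu=\nu'+\nu''$ be accessible and let $\gamma$ be real. There are real $\gamma',\gamma''$ such that*
$$w_\gamma(\nu)=w_{\gamma'}(\nu')+w_{\gamma''}(\nu'')\quad\text{for every charge.}\tag{4.1}$$
*The differences of the three shifts are determined by the equation for the charge $(1,m)$ alone.*

**Proof.** Since $v$ is linear, we may add a constant to all three shifts. So take $\gamma=0$. Multiply (3.2) by $(M_a/m_a)^s$. If $\nu'=\nu_{a',p'}$, the first term becomes
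$$q_{a'}\left(\frac{M_a(Z'+g^N\xi)}{m_aM_{a'}}\right)^s\equiv q_{a'}\,\omega^{sp'}(1+ig^N\gamma')^s ,$$
where $\gamma'\in\mathbb C$ does not depend on the charge. The second term is treated in the same way. The coefficient of $g^N$ is (4.1).

Compare the equation for $(1,m)$ with the conjugate of the equation for $(-1,m)$. We get $Z'\operatorname{Im}\gamma'+Z''\operatorname{Im}\gamma''=0$. Since $Z'$ and $Z''$ are linearly independent over $\mathbb R$, the shifts are real. The same independence gives the last statement. QED

**4.2.** Fix a node $a$. Start from $\nu_{a,p+1}$ with shift 0, and remove the neighbours of $a$ one at a time by Lemma 1.2, until $\nu_\emptyset=-\nu_{a,p-1}$ remains. If $a$ has at most two neighbours, any order is allowed. If it has three, any prescribed neighbour can be removed last: it suffices that a neighbour of largest mass survive the first step.

Add the relations (4.1) along this chain, choosing the shifts so that the intermediate roots cancel. After dividing by $\omega^{sp}$ we obtain real numbers $\gamma_a$ and $\gamma_{ab}$ such that, for every charge,
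$$w_a\omega^s+(w_a+is\gamma_av_a)\,\omega^{-s}=\sum_{b\sim a}(w_b+is\gamma_{ab}v_b).\tag{4.2}$$

The real part of (4.2) is
$$(Gw)_a-2\cos(s\theta)\,w_a=s\,\gamma_a\sin(s\theta)\,v_a .\tag{4.3}$$
Taking $s=1$ shows that $\gamma_a$ depends neither on $p$ nor on the order of removal.

Since $2\cos(s\theta)v_a=\sum_{b\sim a}v_b$, the imaginary part of (4.2) is
$$\sum_{b\sim a}(\gamma_{ab}-\tfrac12\gamma_a)\,v_b=0 .$$
The vectors $v$ span $\mathbb R^\ell$. Hence
$$\gamma_{ab}=\tfrac12\gamma_a\qquad\text{for all }b\sim a.\tag{4.4}$$

**Lemma 4.2.** *All the $\gamma_a$ vanish.*

**Proof.** Let $a\sim b$. At least one of these two nodes has at most two neighbours, and we call it $b$. Consider the three roots
$$\nu_{b,p},\qquad\nu_{a,p-1},\qquad\nu_{b,p}-\nu_{a,p-1}.$$

Up to sign, they form the last relation of a chain at $a$ in which $b$ is removed last. There the shift of $\nu_{a,p-1}$ exceeds that of $\nu_{b,p}$ by $\gamma_a-\gamma_{ab}=\gamma_a/2$.

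They also form the first relation of the chain at $b$ that starts from $\nu_{b,p}$ and removes $a$ first. There the same difference is $\gamma_{ba}=\gamma_b/2$.

The functions $v$ and $w$ are odd, so these two relations are the same equation. By the last statement of Lemma 4.1, $\gamma_a=\gamma_b$. The diagram is connected, so all the $\gamma_a$ have a common value $\gamma$.

Take the charge $(1,m)$ in (4.3), multiply by $m_a$, and sum over $a$. The left side vanishes because $G$ is symmetric. The right side is $\gamma\sin\theta\sum m_a^2$. QED

**4.3. Proof of Theorems 0.1 and 0.2.** Hypothesis (3.1) holds for $N=1$. Assume it for some $N$. By (4.3) and Lemma 4.2,
$$Gw=2\cos(s\theta)\,w\qquad\text{for every charge.}$$

For $s=1$ this is the Perron–Frobenius eigenvalue of $G$, which is simple. So $\eta_a=\eta$ is independent of $a$. Consequently
$$\lambda_H^a\equiv(1+2\eta g^N)\,m_a^2,\qquad\lambda^a_{I_{s,v}}\equiv\big(v_a+g^N(w_a-s\eta v_a)\big)m_a^{-s}\pmod{g^{N+1}} .$$
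The pair $(s,w-s\eta v)$ is again a charge. Replace $H$ by $(1-2\eta g^N)H$, and replace $I_{s,v}$ by $I_{s,v}-g^NI_{s,\,w-s\eta v}$. Then (3.1) holds with $N+1$ in place of $N$.

These modifications converge as formal series and do not change the $\Psi_a$. In the limit $H$ has been divided by a single real series $\chi(g)$, and every eigenvalue has its classical value. Finally $\chi=1+O(g^2)$, because the order $g$ term of (0.2) changes the number of particles. QED

## 5. The special case of E₈

**5.1.** Let $\mathfrak g$ be of type E₈, so that $h=30$. Number the nodes by increasing mass. The diagram is then the chain $1,3,5,7,8,6,2$, with node 4 joined to node 8. The lowest fusings used at the branch node are $8\to4+4$, then $4\to6+1$, then $1\to7+8$.

The eight masses are distinct, so $H^{(0)}-m_a^2$ is injective on regular states with no $z_a$-component. Hence $\Psi_a$ is determined by the equation for $H$ alone. It is the ordinary Rayleigh–Schrödinger series.

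Put $R=2\cos(\pi/5)$, the golden number. Inserting the Perron–Frobenius vector of E₈ in Theorem 0.1 gives the following.

**Corollary 5.1.** *In E₈ affine Toda field theory, the Rayleigh–Schrödinger series of each of the eight particles exists to all orders. Its eigenvalue $M_a^2$ is real, and the following identities of formal power series hold:*
$$\frac{M_3}{M_1}=2\cos\frac\pi{30},\qquad\frac{M_4}{M_2}=2\cos\frac{7\pi}{30},\qquad\frac{M_5}{M_2}=2\cos\frac{2\pi}{15},$$
$$\frac{M_2}{M_1}=\frac{M_6}{M_3}=\frac{M_7}{M_4}=\frac{M_8}{M_5}=R .$$

These are the ratios of the radii of the Gosset circles in [K-10], and of the masses in [Za].

**5.2. Remark.** For $a\ge4$ one has $m_a>2m_1$. The energy denominators $\sum_jm_{a_j}^2/k_j-m_a^2$ then vanish on hypersurfaces of real configurations, where in a generic theory the particle would decay. The regularity of $\Psi_a$ says that the numerators vanish on those hypersurfaces at every order. So none of the five heavy particles acquires a width in perturbation theory.
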